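\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Milnor's formula for tame branches]{A short proof of Milnor's formula for plane branches with tame semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, the Milnor number of a plane branch equals the conductor of its semigroup of values. Hefez, Rodrigues and Salom\~ao showed that the equality survives in characteristic $p$ when no minimal generator of the semigroup is a multiple of $p$. We deduce their theorem from one elementary computation with the logarithmic derivative of the Puiseux factorization of the branch. The same computation gives the converse whenever $p$ does not divide the multiplicity.
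\end{abstract}

\keywords{Milnor number, plane branches, positive characteristic, polar curves}
\subjclass[2020]{14B05, 14H20, 14G17}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geqslant 0$. A \emph{plane branch} $C$ is the spectrum of a $k$-algebra $\Oh\simeq k[[X,Y]]/\langle f\rangle$ with $f$ irreducible, and any such $f$ is an \emph{equation} of $C$. Write $\I(A,B)=\dim_k k[[X,Y]]/\langle A,B\rangle$. The finite values of $\I(f,-)$ form the \emph{semigroup of values} $S(f)=S(C)$. We denote its minimal generators by $v_0<\cdots<v_g$, so that $v_0=\mult(f)$. Its \emph{conductor} $c(f)$ is the least integer $c$ with $c+\mathbb N\subset S(f)$. The semigroup is \emph{tame} if $p\nmid v_0v_1\cdots v_g$.

The \emph{Milnor number} of $f$ is $\mu(f)=\I(f_X,f_Y)$. In characteristic zero one has $\mu(f)=c(f)$, by Milnor \cite{Mi} and Risler \cite{Ri}. In general only the inequality $\mu(f)\geqslant c(f)$ holds (cf. \cite{De,MH-W}), and $\mu(f)$ may change with the equation.

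\begin{example}
Let $p=3$ and $f=Y^2+X^3$. Then $c(f)=2$, whereas $\mu(f)=\infty$ and $\mu((1+X)f)=3$.
\end{example}

For this reason Hefez, Rodrigues and Salom\~ao \cite{HRS1} define $\mu(C)$ as the Hilbert--Samuel multiplicity of the Tjurina ideal $T(f)=\langle f,f_X,f_Y\rangle$, which depends only on $C$. The branch is \emph{$\mu$-stable} if all its equations have Milnor number $\mu(C)$.

Our purpose is to give a short proof of their theorem that $\mu(f)=\mu(C)=c(f)$ when $S(C)$ is tame \cite{HRS1,HRS2}. Their proof, inspired by work of Jaworski, is the only one of the full statement that we know in the literature. It constructs elements of $\langle f_X,f_Y\rangle$ with prescribed values and bounded degrees, by an induction on $g$ that contains an infinite reduction process. It also relies on Levinson's preparation theorem and on the inequality $\mu(f)\geqslant c(f)$, which comes from \'etale cohomology. None of these is needed here.

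The work closest to ours is that of Garc\'ia Barroso and P\l oski. They proved the equality $\mu(f)=c(f)$ for tame semigroups, together with its converse, when $p>v_0$ \cite{GB-P1}, and later when $p$ exceeds the integers $n_1,\ldots,n_g$ recalled in Section \ref{classical} \cite{GB-P2}. They follow the classical route through Teissier's lemma \cite{Te}. If $\gamma(X)$ is a root of $f_Y$, then $f_X(X,\gamma)$ is the derivative of $f(X,\gamma)$, so one expects $Xf_X$ and $f$ to have the same order at $\gamma$. Summing over the roots then gives $\mu(f)=c(f)$. The obstacle is that $\gamma$ may be wildly ramified, or even inseparable, and their bounds on $p$ serve to exclude this.

We take the same route, but we never differentiate $\gamma$. We differentiate only the roots of $f$, which are ordinary Puiseux series. The result is Lemma \ref{key}. Its first part is essentially Merle's computation of the polar quotients (\cite{Me}; see \cite{GB-P1} for $p>0$), which we obtain by comparing $\gamma$ with the nearest root of $f$, as Kuo and Lu do in \cite{KL}. Its second part, a substitute for the chain rule modelled on Euler's identity for weighted homogeneous polynomials, is the new ingredient.

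\section{Three classical formulas}\label{classical}

Nothing in this section is new. We include the short proofs to make clear that they require only $p\nmid\mult(f)$.

Let $f\in k[[X]][Y]$ be an irreducible Weierstrass polynomial of degree $n=\mult(f)>1$, with $p\nmid n$, and let $x,y$ be the classes of $X,Y$ in $\Oh=k[[X,Y]]/\langle f\rangle$. Units of the normalization $k[[t]]$ of $\Oh$ have $n$-th roots, so we may choose $t$ such that
\[
x=t^n,\qquad y=\sum_{m\geqslant n}\alpha_mt^m .
\]
Let $K$ be an algebraic closure of $k((t))$, and let $v$ be the valuation of $K$ extending $\ord_t$. For $h\in k[[X,Y]]$ and $\gamma\in K$ with $v(\gamma)>0$, we abbreviate $h(t^n,\gamma)$ to $h(\gamma)$. This series converges in the complete field $k((t))(\gamma)$, and $v(h(\gamma))\geqslant 0$. In this notation, $\I(f,h)=v(h(y))$.

Denote by $U_e$ the group of $e$-th roots of unity in $k$. The field $k((t))=k((x))(y)$ is Galois over $k((x))$ with group $U_n$. Hence the series $y_\zeta=y(\zeta t)$, $\zeta\in U_n$, are distinct, and
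\begin{equation}\label{puiseux}
f(t^n,Y)=\prod_{\zeta\in U_n}(Y-y_\zeta).
\end{equation}
Starting from $e_0=n$ and stopping at $e_g=1$, define as usual
\[
\beta_i=\min\{m;\ \alpha_m\neq0,\ e_{i-1}\nmid m\},\qquad e_i=\gcd(e_{i-1},\beta_i),\qquad n_i=e_{i-1}/e_i .
\]
Directly from these definitions,
\begin{equation}\label{contact}
v(y-y_\zeta)=\beta_i\qquad\text{for }\zeta\in U_{e_{i-1}}\setminus U_{e_i}.
\end{equation}

The first formula relates the $\beta_i$ to the semigroup (cf. \cite[Chapter II]{Za}).

\begin{lemma}[Zariski]\label{zariski}
The semigroup $S(f)$ has $g+1$ minimal generators $n=v_0<\cdots<v_g$, and
\[
e_{i-1}v_i=\sum_{\zeta\in U_n}\min\{\beta_i,\,v(y-y_\zeta)\},\qquad i=1,\ldots,g.
\]
\end{lemma}

\begin{proof}
The truncation $z_i=\sum_{m<\beta_i}\alpha_mt^m$ has stabilizer $U_{e_{i-1}}$. So its minimal polynomial $h_i\in k[[X]][Y]$ has degree $n_1\cdots n_{i-1}$, and $h_i(y)^{e_{i-1}}=\prod_{\zeta\in U_n}(y-z_i(\zeta t))$. The factor indexed by $\zeta$ has value $\min\{\beta_i,v(y-y_\zeta)\}$. Thus the sum in the statement is $e_{i-1}w_i$, where $w_i=v(h_i(y))\in S(f)$.

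Comparing consecutive sums by means of \eqref{contact}, we get $w_1=\beta_1$ and $w_{i+1}=n_iw_i+\beta_{i+1}-\beta_i$. Hence $n<w_1<\cdots<w_g$ and, by induction, $\gcd(e_{i-1},w_i)=e_i$.

The products $h_1^{s_1}\cdots h_g^{s_g}$, with $0\leqslant s_i<n_i$, are monic of degrees $0,1,\ldots,n-1$, so they give a basis of $\Oh$ over $k[[x]]$. Their values $\sum s_iw_i$ are distinct modulo $n$: if $i$ is the last index at which two exponent vectors differ, the values already differ modulo $e_{i-1}$. Therefore $S(f)=\langle n,w_1,\ldots,w_g\rangle$. This system is minimal, because $e_{i-1}$ divides all the generators smaller than $w_i$ but not $w_i$. So $w_i=v_i$.
\end{proof}

Since $v(y_\xi-y_\zeta)=v(y-y_{\zeta/\xi})$, any root $y_\xi$ may take the place of $y$ in \eqref{puiseux}, \eqref{contact} and Lemma \ref{zariski}.

\begin{lemma}[Dedekind]\label{dedekind}
One has $c(f)=\I(f,f_Y)-n+1$.
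\end{lemma}

\begin{proof}
Recall that $c(f)$ is the least $m$ with $t^mk[[t]]\subset\Oh$. The dual of $\Oh=k[[x]][y]$ for the trace form of $k((t))/k((x))$ is $f_Y(y)^{-1}\Oh$ (cf. \cite[Chapter III, \S6]{Se}). So the inclusion holds if and only if every element of $t^mf_Y(y)^{-1}k[[t]]$ has trace in $k[[x]]$. The trace of $t^j$ is $nt^j$ if $n\mid j$, and $0$ otherwise. The condition is therefore $m-v(f_Y(y))>-n$.
\end{proof}

Let $B\in k[[X,Y]]$ be such that $B(0,Y)$ has finite order $r$. By the \emph{roots} of $B$ we mean the $r$ roots in $K$ of its Weierstrass polynomial, repeated according to multiplicity. They are the $\gamma\in K$ with $v(\gamma)>0$ and $B(\gamma)=0$.

\begin{lemma}[Halphen--Zeuthen]\label{zeuthen}
For every $A\in k[[X,Y]]$ one has $n\I(A,B)=\sum_\gamma v(A(\gamma))$, where $\gamma$ runs over the roots of $B$.
\end{lemma}

\begin{proof}
By Weierstrass preparation and division, we may take $B$ to be a Weierstrass polynomial and $A$ a polynomial in $Y$. Multiplication by $A$ on the free $k[[X]]$-module $k[[X,Y]]/\langle B\rangle$ has determinant $\prod_\gamma A(\gamma)$. The dimension of its cokernel is the order in $X$ of this determinant.
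\end{proof}

\section{Milnor number of a tame branch}

The following is the main theorem of \cite{HRS2}.

\begin{theorem}[Main Theorem]\label{main}
Let $C$ be a singular plane branch whose semigroup is tame. Then every equation $F$ of $C$ satisfies $\mu(F)=\mu(C)=c(F)$. Consequently $C$ is $\mu$-stable.
\end{theorem}

It rests on the next lemma, which does not assume tameness and is proved in Section \ref{proofkey}. For $z,w\in K$ we write $z\equiv w$ if $v(z-w)>0$. An integer used as an element of $K$ stands for its image in $k$.

\begin{lemma}[Key Lemma]\label{key}
Let $f$ be as in Section \ref{classical}, let $a,b\in k[[X,Y]]$, and put
\[
A=f_X+af,\qquad B=f_Y+bf .
\]
If $\gamma$ is a root of $B$, then
\begin{enumerate}
\item[(i)] $v(f(\gamma))=e_{i-1}v_i$ for some $i\in\{1,\ldots,g\}$;
\item[(ii)] $nxA(\gamma)/f(\gamma)\equiv v(f(\gamma))$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
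After a linear change of coordinates, $F=uf$, where $u$ is a unit and $f$ is as in Section \ref{classical}, with $n=v_0$. Take any $a,b$ and form $A,B$ as above. Since $B(0,Y)=nY^{n-1}+b(0,Y)Y^n$, the series $B$ has $n-1$ roots.

As $S(f)$ is tame and $e_{i-1}\mid v_0$, each $e_{i-1}v_i$ is nonzero in $k$. So the Key Lemma gives $v(A(\gamma))=v(f(\gamma))-n$ at every root $\gamma$ of $B$. Summing over the roots and using Lemmas \ref{zeuthen} and \ref{dedekind}, we obtain
\begin{equation}\label{count}
\I(A,B)=\I(f,B)-(n-1)=\I(f,f_Y)-n+1=c(f).
\end{equation}
For $a=u_X/u$ and $b=u_Y/u$ we have $F_X=uA$ and $F_Y=uB$. Hence $\mu(F)=c(f)=c(F)$.

To compute $\mu(C)$ we use a reduction, as in \cite{HRS1}. The ideal $T(F)=\langle f,f_X,f_Y\rangle$ is proper and, by \eqref{count}, of finite colength. Since $k$ is infinite and $k[[X,Y]]$ is regular of dimension two, the multiplicity of such an ideal is the colength of the ideal generated by two general $k$-linear combinations of its generators (cf. \cite[Theorems 14.13, 14.14 and 17.11]{Ma}). By row reduction, the latter ideal is $\langle f_X+af,\,f_Y+bf\rangle$ for some $a,b\in k$. So \eqref{count} also gives $\mu(C)=c(F)$.
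\end{proof}

The converse, that $\mu(F)=c(F)$ forces the semigroup to be tame, is conjectured in \cite{GB-P1} and \cite{HRS2}; see \cite{AC} for a version with several branches. The Key Lemma yields it when $p\nmid v_0$, a condition implied by the bounds on $p$ in \cite{GB-P1,GB-P2}. We do not treat the converse when $p\mid v_0$.

\begin{corollary}\label{converse}
Let $F$ be an equation of a singular plane branch with $p\nmid\mult(F)$. Then $\mu(F)\geqslant c(F)$, and equality holds exactly when $S(F)$ is tame.
\end{corollary}

\begin{proof}
Keep the notation above, with $F_X=uA$ and $F_Y=uB$. At each root $\gamma$ of $B$ the Key Lemma gives $v(A(\gamma))\geqslant v(f(\gamma))-n$, and the inequality is strict exactly when $p\mid v(f(\gamma))$. Summing as in \eqref{count}, we see that it suffices to show that each $N=e_{i-1}v_i$, $1\leqslant i\leqslant g$, occurs as some $v(f(\gamma))$.

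This is part of Merle's theorem, and it can be checked directly. Substitute $X=t^n$ and $Y=z_i+t^{\beta_i}Z$, where $z_i=\sum_{m<\beta_i}\alpha_mt^m$. By \eqref{puiseux}, \eqref{contact} and Lemma \ref{zariski}, $t^{-N}f$ becomes an element of $k[[t]][Z]$ whose reduction modulo $t$ is
\[
\varphi(Z)=\lambda\,(Z^{n_i}-\alpha_{\beta_i}^{n_i})^{e_i},\qquad\lambda\in k^* .
\]
So $t^{\beta_i-N}B$ becomes a series $G\in k[[t,Z]]$ with $G(0,Z)=\varphi'(Z)$, which has order $n_i-1\geqslant1$. By Weierstrass preparation, $G(t,\delta)=0$ for some $\delta\in K$ with $v(\delta)>0$. Then $\gamma=z_i+t^{\beta_i}\delta$ is a root of $B$, and $v(f(\gamma))=N$ because $\varphi(0)\neq0$.
\end{proof}

\section{Proof of the Key Lemma}\label{proofkey}

We have $f_Y(\gamma)=-b(\gamma)f(\gamma)$. As the roots of $f$ are simple, this forces $f(\gamma)\neq0$. Differentiate \eqref{puiseux} logarithmically with respect to $Y$ and to $t$, and then set $Y=\gamma$. With a prime denoting $d/dt$, we get
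\begin{equation}\label{logder}
\frac{f_Y(\gamma)}{f(\gamma)}=\sum_{\zeta}\frac{1}{\gamma-y_\zeta},
\qquad
\frac{nxf_X(\gamma)}{f(\gamma)}=-\sum_{\zeta}\frac{t\,y_\zeta'}{\gamma-y_\zeta}.
\end{equation}

Put $\rho_\zeta=v(\gamma-y_\zeta)$, so that $v(f(\gamma))=\sum_\zeta\rho_\zeta$. We may assume that $y$ is a root of $f$ nearest to $\gamma$, that is, $\rho=v(\gamma-y)$ is the largest of the $\rho_\zeta$. The ultrametric inequality then gives
\begin{equation}\label{nearest}
\rho_\zeta=\min\{\rho,\,v(y-y_\zeta)\}.
\end{equation}

\medskip
\noindent\textbf{Proof of (i).} Suppose that $\rho$ is none of the $\beta_i$. By \eqref{contact}, each $v(y-y_\zeta)$ is then either greater or smaller than $\rho$. Accordingly, $(\gamma-y)/(\gamma-y_\zeta)\equiv1$ or $\equiv0$. The first case occurs for exactly $e_j$ elements $\zeta$, where $j$ is the number of $\beta_i$ below $\rho$. So, by \eqref{logder},
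\[
e_j\equiv\sum_\zeta\frac{\gamma-y}{\gamma-y_\zeta}=-(\gamma-y)\,b(\gamma)\equiv0 .
\]
This is impossible, since $e_j\mid n$ and $p\nmid n$. Hence $\rho=\beta_i$ for some $i$, and \eqref{nearest} and Lemma \ref{zariski} give $v(f(\gamma))=e_{i-1}v_i$. Note that $\rho$ and all the $\rho_\zeta$ are therefore integers.

\medskip
\noindent\textbf{Proof of (ii).} In place of $t\gamma'$, which need not exist, we use the element
\[
\eta=t\,y'+\rho\,(\gamma-y),
\]
which has positive value. Fix $\zeta$ and put $d=y-y_\zeta$. Then
\[
\eta-t\,y_\zeta'-\rho_\zeta(\gamma-y_\zeta)=(t\,d'-\rho_\zeta d)+(\rho-\rho_\zeta)(\gamma-y).
\]
The first term on the right has value greater than $\rho_\zeta$, because $d\in t^{\rho_\zeta}k[[t]]$ by \eqref{nearest}. So does the second: it vanishes if $\rho_\zeta=\rho$, and otherwise has value at least $\rho>\rho_\zeta$. Dividing by $\gamma-y_\zeta$, we find
\[
\frac{\eta-t\,y_\zeta'}{\gamma-y_\zeta}\equiv\rho_\zeta .
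\]
Summing over $\zeta$ and using \eqref{logder}, we conclude that
\[
v(f(\gamma))\equiv\frac{nxf_X(\gamma)+\eta f_Y(\gamma)}{f(\gamma)}
=\frac{nxA(\gamma)}{f(\gamma)}-nx\,a(\gamma)-\eta\,b(\gamma)
\equiv\frac{nxA(\gamma)}{f(\gamma)} .
\]
This proves the Key Lemma, and with it Theorem \ref{main}. \qed

\medskip
We end with the branch that is given in \cite{GB-P1} as a case where the chain rule argument fails.

\begin{example}
Let $p>0$ and $f=Y^{p+1}+X^{p+1}Y+X^{p+2}$, so that $S(f)=\langle p+1,p+2\rangle$ and $c(f)=p(p+1)$. The root $\gamma=-x^{(p+1)/p}$ of $f_Y=Y^p+X^{p+1}$ is inseparable over $k((t))$, and $d/dt$ does not extend to $k((t))(\gamma)$. Nevertheless $f(\gamma)=x^{p+2}$ and
\[
\frac{nxf_X(\gamma)}{f(\gamma)}=2+\frac{\gamma}{x}\equiv(p+1)(p+2)=v(f(\gamma)),
\]
as the Key Lemma asserts. Here $\mu(f)=\I(X^p(Y+2X),\,Y^p+X^{p+1})$. For odd $p$ this equals $c(f)$. For $p=2$ the semigroup is not tame and $\mu(f)=7>6=c(f)$, in agreement with Corollary \ref{converse}.
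\end{example}

\end{document}
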